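# The Optimal Expected Waste of Online Strip Packing is $\Theta(n^{7/13})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine the best possible average-case performance for online strip packing. For $n$ rectangles with uniformly random sides, an optimal offline packing wastes an expected area of $\Theta(\sqrt n)$. For online algorithms which are not told $n$, the exponent has remained $2/3$ since the work of Coffman and Shor in 1993. We introduce an algorithm, called Column Harmonic Match, with expected waste $O(n^{7/13})$, and we prove that no online algorithm has expected waste $o(n^{7/13})$. The algorithm also performs well in the worst case: its competitive ratio can be brought arbitrarily close to $T_\infty\approx1.691$. Finally, we show that the optimal expected waste for packing $d$-dimensional boxes online into unit cubes is $\Theta(n^{d/(d+1)})$ for every $d\ge2$. The previous bound was $O(n^{(d+1)/(d+2)})$.

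## 1 Introduction

The input of the online strip packing problem is a sequence of rectangular *items*, each with a width $w$ and a height $h$ in $(0,1]$. When an item arrives, it must be given a permanent position in a strip of width 1, without rotation or overlap. Any free position may be used. The *cost* is the height of the packing, and the *waste* is the cost minus the total area of the items. A natural approach is that of *shelf* algorithms [2], which round the heights and solve a bin packing problem for each rounded height. Another approach is to round the widths and stack items of similar width in tall *columns* [9, 13].

In worst-case analysis, algorithms are compared by their asymptotic competitive ratio against the optimal offline cost $\mathrm{Opt}$. The Harmonic Shelf algorithm of Csirik and Woeginger [5] has a ratio which approaches $T_\infty\approx1.691$, and no shelf algorithm does better. Han, Iwama, Ye and Zhang [9] used columns to obtain $1.58889$. Both algorithms round with a fixed precision, so they have linear waste on random inputs.

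In average-case analysis, all widths and heights are independent and uniform on $(0,1]$. The one-dimensional version is well understood: Shor [16, 17] showed that the optimal expected waste of online bin packing is $\Theta(\sqrt{n\log n})$. For strips, Coffman and Shor [4] showed that the offline optimum is $\Theta(\sqrt n)$, and they gave online shelf algorithms with waste $n^{2/3}$ up to a logarithmic factor. Kuzyurin and Pospelov [13] obtained $O(n^{2/3})$. Trushnikov [18] obtained $O(\sqrt n\log^{3/2}n)$ for the *closed-end* problem, in which $n$ is given in advance; see the survey [14]. For the usual *open-end* problem, in which the sequence may stop at any time, we are not aware of any algorithm with exponent below $2/3$, or any lower bound with exponent above $1/2$. Table 1 lists these results.

| Algorithm | Needs $n$ | Expected waste | Competitive ratio |
|---|---|---|---|
| Harmonic Shelf [5] | no | $\Omega(n)$ | $\to T_\infty$ |
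| Han et al. [9] | no | $\Omega(n)$ | $1.58889$ |
| Kuzyurin and Pospelov [13] | no | $O(n^{2/3})$ | – |
| Trushnikov [18] | yes | $O(\sqrt n\log^{3/2}n)$ | – |
| **Column Harmonic Match** | **no** | $\mathbf{O(n^{7/13})}$ | $\mathbf{\le T_\infty+\varepsilon}$ |
| **Any online algorithm** | **no** | $\mathbf{\Omega(n^{7/13})}$ | – |

*Table 1: Online strip packing. The bold rows are proved here. The lower bound holds for infinitely many $n$.*

### Contribution

We show that the correct exponent is $7/13$. Column Harmonic Match (CHM) is deterministic and has expected waste $O(n^{7/13})$ for every $n$. The matching lower bound holds for all online algorithms, including randomized ones. Hence not knowing $n$ costs a polynomial factor in strip packing, whereas it costs only $\sqrt{\log n}$ in bin packing.

CHM is built on the idea behind the Harmonic Match algorithm of Kamali and López-Ortiz [10]. A small item is first offered, by Best Fit, to a bin with a single large item, and only the unmatched items are packed in Harmonic classes. Matched items are free, so the worst-case bound of Harmonic survives. Meanwhile, up-right matching [12, 16] controls the average case. We apply this idea to columns, which are handed to a bin packing algorithm as in [9]. The resulting competitive ratio equals that of Harmonic Shelf but does not reach that of [9].

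Matching columns is not enough to pass $n^{2/3}$, because every column has unused space at its top. The new step is to fill this space with two items. The first reduces it to a very thin hole, and the second is a thin item of almost the same shape as the hole. The second item takes long to arrive, but a thin hole wastes little area while it waits. Our lower bound shows that this trade-off is unavoidable.

We also consider $d$-dimensional boxes packed into unit cubes. Chang, Wang and Kankanhalli [3] obtained expected waste $O(n^{(d+1)/(d+2)})$ online. By matching complementary boxes, we improve this to $O(n^{d/(d+1)})$ for $d\ge 2$, and we prove that this is optimal.

## 2 Column Harmonic Match Algorithm

The algorithm has a constant integer parameter $K\ge2$, on which hidden constants may depend. Recall that Harmonic [15] applies Next Fit separately to the classes $(\frac1{i+1},\frac1i]$ for $1\le i<K$, and $(0,\frac1K]$.

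We use the following simplified form of Harmonic Match, called Match, as a one-dimensional subroutine. An item is *large* if its size exceeds $1/2$, and *small* otherwise. A large item opens a new bin. A small item goes to the fullest bin which holds only a large item and has room for it. If there is no such bin, the item is *unmatched*, and it is packed by Harmonic in separate bins.

**Phases.** Let $q_s=30\cdot K!\cdot2^s$. For $s=0,1,\dots$, phase $s$ consists of the next $q_s^{13}$ items. It is *regular* if $s\ge1$ and the items of phase $s-1$ have total area at least $q_{s-1}^{13}/8$. The items of all other phases are given to one copy of Harmonic Shelf. This rounds each height up to a power of $1-1/K$ and runs Harmonic on the widths for each rounded height. Every bin opened by any subroutine is a shelf of width 1, placed on top of the existing shelves.

In a regular phase, write $q=q_s$ and set
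$$\rho=1/q,\qquad m=q^6,\qquad k=q^4,\qquad H=20q,\qquad H'=q^3 .$$
An item is *thin* if $h\le\rho$, and *thick* otherwise. Its *fine class* is $\lceil mw\rceil$ and its *coarse class* is $\lceil kw\rceil$.

Items are stacked in two kinds of columns. A *main column* of class $i$ has width $i/m$ and height $H$. A *spare column* of class $j$ has width $j/k$ and height $H'$. When a column is opened, Match assigns it to a shelf according to its width. Each phase uses two new copies of Match, one for each kind.

**Thick items.** Each fine class $i$ has at most one *active* main column and a first-in first-out *queue* of main columns. Let $g$ be the free height of the first column in the queue, if there is one. A thick item of class $i$ is placed as follows.

1. If $g>1$ and $1/4\le h\le1/2$, place it in the first column of the queue.
2. If $g\le1$, $g-\rho<h\le g$ and $w\le(i-\frac12)/m$, place it in the first column of the queue, and remove this column from the queue. The free space of the column becomes a *hole*.
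3. Otherwise, place it in the active column, provided that a free height of at least $1/4$ remains. If this is impossible, move the active column (if any) to the queue and open a new active column for the item.

A column in the queue has free height in $[1/4,5/4)$, and it leaves after accepting at most two items. All heights in the interval $(g-\rho,g]$ of Rule 2 are thick.

**Thin items.** A hole of height $\gamma$ in a column of class $i$ has the *label* $(\lceil ik/m\rceil-1,\lfloor\gamma k/\rho\rfloor)$. A thin item has the label $(\lceil kw\rceil,\lceil hk/\rho\rceil)$. It fits in any hole with the same label and leaves a free height of less than $2\rho/k$. If an empty hole with its label exists, the item is placed there and called a *filler*. Otherwise, it is stacked by Next Fit in the spare columns of its coarse class.

The parameters balance three losses for $n=q^{13}$ items. Rounding the widths costs $n/m$, and the active columns cost $mH$. Matching about $\rho n$ holes with thin items costs $\rho(\rho n/k+k^2)$. Each of these has order $q^7$.

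### 2.1 Worst-Case Analysis

Define the *weight* $\omega(w)=1/i$ for $w\in(\frac1{i+1},\frac1i]$ with $i<K$, and $\omega(w)=Kw/(K-1)$ for $w\le1/K$. Let $T_K$ be the supremum of the total weight of items which fit in one bin. Lee and Lee [15] showed that the cost of Harmonic is at most the total weight plus $K$, and that $T_K\to T_\infty$. The following lemma is the argument of [10] expressed with weights.

**Lemma 1.** *The cost of Match is at most the total weight of its items plus $K$.*

*Proof.* Each large item has weight 1 and opens one bin. Matched small items open no bins. The remaining items are packed by Harmonic. ∎

**Theorem 1.** *On every sequence, the cost of CHM is at most $\frac K{K-1}T_K\cdot\mathrm{Opt}+O(\mathrm{Opt}^{12/13}+1)$. The coefficient of $\mathrm{Opt}$ converges to $T_\infty$ as $K$ grows.*

*Proof.* Integrating over the horizontal lines of an optimal packing gives $\sum h\,\omega(w)\le T_K\cdot\mathrm{Opt}$. Harmonic Shelf uses height at most $\frac K{K-1}\sum h\,\omega(w)+K^2$, where the sum is over its own items.

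Consider a regular phase. Every main column which is not active holds thick items of total height at least $H-5/4$. So there are $O(q^{12})$ main columns. Every spare column, except one per class, has free height at most $\rho$, so there are $O(q^9)$ spare columns. The total free height of all columns is therefore $O(q^{12})$.

Since $K!$ divides $m$ and $k$, an item which is not a filler is in the same Harmonic class as its column. Their weights differ by at most $2/k$. Fillers have total height $O(q^{12})$, and no weight exceeds 1. By Lemma 1, the shelves of the phase have total height at most $\sum h\,\omega(w)+O(q^{12})$.

The error terms form a geometric series. If $q$ belongs to the last regular phase, then $\mathrm{Opt}\ge(q/2)^{13}/8$. Hence their sum is $O(\mathrm{Opt}^{12/13})$. ∎

### 2.2 Average-Case Analysis

We start with the known connection between Best Fit and up-right matching [12, 16], and include a proof of the form that we need.

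**Lemma 2.** *Suppose that Match receives at most one item in each of $n$ steps, and that all sizes are multiples of $1/\mu$ for an even $\mu$. Let $N_i(t)$ count the items of size $i/\mu$ in the first $t$ steps. The number of unmatched items is at most*
$$N_{\mu/2}(n)+\max_{0\le t_1\le\dots\le t_{\mu/2-1}\le n}\ \sum_{1\le i<\mu/2}\bigl(N_i(t_i)-N_{\mu-i}(t_i)\bigr).$$

*Proof.* Join each small item to the earlier large items with which it fits. We claim that Match finds a maximum matching in this graph. Take a maximum matching which agrees with Match on the longest prefix of the small items, and let $x$ be the first disagreement. Match gave $x$ a partner $y$, since otherwise no neighbour of $x$ was available in either matching. Reassign $x$ to $y$. If $y$ belonged to a later item $x'$, give $x'$ the former partner of $x$, if there is one. That partner was available when $x$ arrived, so it is no larger than $y$. The new matching is maximum and agrees on a longer prefix, a contradiction.

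By the deficiency form of Hall's theorem, the number of unmatched items is $|X|-|\Gamma(X)|$ for some set $X$ of small items with neighbourhood $\Gamma(X)$. Let $t_i$ be the last arrival time of an item of $X$ with size at most $i/\mu$, or 0 if there is none. Then $|X|\le N_{\mu/2}(n)+\sum_iN_i(t_i)$ and $|\Gamma(X)|\ge\sum_iN_{\mu-i}(t_i)$. ∎

In Lemmas 3–6 we consider the first $n\le q^{13}$ items of one regular phase. These items are independent of the event that the phase is regular. We first show that few columns and holes are waiting at any time. Let $\Lambda$ be the largest length that any queue attains.

**Lemma 3.** $E[\Lambda]=O(q)$.

*Proof.* Fix a fine class, and divide its items, thick or thin, into blocks of $q^2$ consecutive items. A column receives more than $19q$ items before it joins the queue. So at most $q/19+1$ columns join during a block.

While the queue is nonempty, each item of the class is accepted by Rule 1 or 2 with conditional probability at least $\rho/2$. Call a block *bad* if the queue is never empty during the block and fewer than $q/4$ items are accepted. By the Chernoff bound, a block is bad with probability at most $e^{-q/16}$.

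In a block which is not bad, either the queue is empty at some time, or at least $q/8-1/2\ge q/19+1$ columns leave. If no block is bad, induction shows that the length is at most $q/19+1$ after each block, and hence at most $q$ at all times. Thus $\Pr[\Lambda>q]\le mne^{-q/16}$. Since $\Lambda\le n$, the lemma follows. ∎

For $1\le j<k$, let $Q_j(t)$ be the number of empty holes after step $t$ which have a label $(j,l)$ with $1\le l<k$.

**Lemma 4.** $E[\max_{t\le n}Q_j(t)]=O(k)$.

*Proof.* Let $p=\rho/k^2=q^{-9}$. In each step, given the past, a thin item with label $(j,l)$ arrives with probability $p$. A hole with this label is created with probability at most $q^2\cdot\frac1{2m}\cdot\frac\rho k=p/2$. All these events are mutually exclusive. Let $A_l(s,t]$ and $B_l(s,t]$ count the holes created and the thin items received with label $(j,l)$ during the steps in $(s,t]$.

Fix $t$, and let $s_l\in[0,t]$ be the last time at which no empty hole had label $(j,l)$. The number of such holes at time $t$ is $A_l(s_l,t]-B_l(s_l,t]$. For $b=\lfloor p(t-s_l)\rfloor$, this is at most
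$$X_l(b)=A_l\bigl(t-(b+1)/p,\,t\bigr]-B_l\bigl(t-b/p,\,t\bigr].$$

Now fix integers $b_l\in[0,pt]$. Consider a step which lies in $x$ of the corresponding $A$-intervals and $y$ of the $B$-intervals. It multiplies $(3/2)^{\sum_lX_l(b_l)}$ by a factor whose conditional expectation is at most $1+xp/4-yp/3\le e^{xp/4-yp/3}$. Therefore
$$E\bigl[(3/2)^{\sum_lX_l(b_l)}\bigr]\le\prod_le^{(b_l+1)/4-b_l/3}.$$
Summing over all choices of the $b_l$ gives
$$E\bigl[(3/2)^{Q_j(t)}\bigr]\le\Bigl(\sum_{b\ge0}e^{1/4-b/12}\Bigr)^{k-1}\le17^k.$$
By Jensen's inequality, $E[\max_tQ_j(t)]\le\log_{3/2}(17^kn)=O(k)$. ∎

Next we count the main columns. For fine class $i$ and the first $t$ steps, let $N_i(t)$ be the number of main columns opened and $C_i(t)$ the number of holes created. Let $P_i(t)$ be the total height of the thick items, and $G_i(t)$ the total initial height of the holes. With $\alpha=(1-\rho^2)/2$, define
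$$M_i(t)=\bigl(P_i(t)-\alpha t/m\bigr)+\bigl(G_i(t)-\rho C_i(t)/2\bigr).$$
Both terms are martingales. For the second term, this holds because the height of a new hole is uniform on $[0,\rho)$, given the past and given that Rule 2 applies.

The difference $HN_i-P_i-G_i$ is the free height of the active and queued columns, so it lies in $[0,H+5\Lambda/4]$. Also, $0\le N_i-C_i\le1+\Lambda$. Consequently,
$$(H-\rho/2)\,N_i(t)=\alpha t/m+M_i(t)+O(q+\Lambda).\tag{1}$$

Let $u$ and $u'$ be the numbers of unmatched main and spare columns.

**Lemma 5.** $E[Hu]=O(q^7)$.

*Proof.* For $1\le i<m/2$, let $D_i=M_i-M_{m-i}$. Equation (1) and Lemma 3 give $E[HN_{m/2}(n)]=O(q^7)$. Summed over all classes, the error terms in (1) have expectation $O(mq)=O(q^7)$. By Lemma 2, it remains to show that
$$E\Bigl[\max_{t_1\le t_2\le\cdots}\sum_iD_i(t_i)\Bigr]=O(q^7).\tag{2}$$

For an interval $A$ of indices, let $X(A,s,t)=\sum_{i\in A}(D_i(t)-D_i(s))$. This is a sum of martingale differences of absolute value at most 2. A difference vanishes unless the item is in one of $2|A|$ fine classes. So the conditional variances add up to at most $v=8|A|(t-s)/m$. Freedman's inequality [8] bounds the probability that such a sum exceeds $x$ in absolute value by $2\exp(-x^2/(2v+4x/3))$. There are only polynomially many triples $(A,s,t)$. Hence, with probability at least $1-q^{-13}$, all of them satisfy
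$$|X(A,s,t)|=O\Bigl(\sqrt{|A|(t-s)(\log q)/m}+\log q\Bigr).\tag{3}$$

Assume (3), and take any nondecreasing sequence $(t_i)$. Put $t_0=0$ and $i_r=2^r\lfloor i/2^r\rfloor$. Then
$$D_i(t_i)=\sum_{0\le r\le\log_2m}\bigl(D_i(t_{i_r})-D_i(t_{i_{r+1}})\bigr).$$
For fixed $r$, group the indices by $b=\lfloor i/2^r\rfloor$. A group with even $b$ contributes nothing. A group $A$ with odd $b$ contributes $X(A,t_{(b-1)2^r},t_{b2^r})$. There are at most $m/2^r$ such groups, each has at most $2^r$ indices, and their time intervals are disjoint. By (3) and the Cauchy–Schwarz inequality, their total is $O(\sqrt{n\log q}+2^{-r}m\log q)$.

Summing over $r$ gives $O(q^{13/2}\log^{3/2}q+q^6\log q)=O(q^7)$. When (3) fails, the maximum in (2) is at most $2n$. This proves (2). ∎

**Lemma 6.** $E[H'u']=O(q^7)$.

*Proof.* Let $N'_j(t)$ be the number of spare columns of class $j$ after step $t$. For two processes, write $X\approx Y$ if $E[\max_{t\le n}|X(t)-Y(t)|]=O(q^3)$. By Doob's inequality, a martingale which starts at 0 and has final variance $O(q^6)$ satisfies $X\approx0$.

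Fix $1\le j<k$. Let $P'(t)$ be the total height of the thin items of coarse class $j$, and $F(t)$ that of the fillers among them. Holes with first label $j$ come from the $q^2$ fine classes $i\in(jq^2,(j+1)q^2]$. We use a bar for sums over these classes. We have
$$E[P'(n)]=\frac{n\rho^2}{2k}\le q^7,\qquad E[N'_j(n)]\le1+\frac{q^7}{H'-\rho}=O(q^4),\qquad E[\bar C(n)]\le\frac{n\rho}{2k}\le q^8.\tag{4}$$
These bounds give the following relations.

- $H'N'_j\approx P'-F$, since the difference lies in $[0,H'+\rho N'_j(n)]$.
- $P'\approx\rho^2t/(2k)$, since the difference is a martingale with variance at most $n\rho^3/k\le q^6$.
- $F\approx\bar G$, by Lemma 4 and the inequality $0\le\bar G-F\le\rho Q_j+2\rho\bar C/k$.
- $\bar G\approx\rho\bar C/2$, since the difference is a martingale with variance at most $\rho^2E[\bar C(n)]\le q^6$.
- $\rho\bar C/2\approx\rho\bar N/2$, since $0\le\bar N-\bar C\le q^2(1+\Lambda)$.
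- $\rho\bar N/2\approx\rho\alpha t/(k(2H-\rho))$. To see this, sum (1) over the $q^2$ classes and multiply by $\rho/(2H-\rho)=O(q^{-2})$. The variance of $\bar M(n)$ is $O(n/k)=O(q^9)$, so the expected maximum error is $O(q^{5/2})$.

Together, they show that $H'N'_j\approx\lambda t$ for a number $\lambda$ which does not depend on $j$. The terms $\lambda t_j$ cancel in the sum of Lemma 2. Hence $E[H'u']\le E[H'N'_{k/2}(n)]+O(kq^3)=O(q^7)$. ∎

**Theorem 2.** *For every $n$, the expected waste of CHM on $n$ uniformly random items is $O(n^{7/13})$.*

*Proof.* First consider $n\le q^{13}$ items of a regular phase. The total height of its shelves is at most the total height of its large columns plus $Hu+H'u'$.

A large column contains only items with $w>1/2$ and fillers of coarse class $k/2$. The former have expected total height $n/4$, and the latter at most $q^7$. It remains to bound the expected free height of the columns. Note that the bounds in (4) on $N'_j$ and $\bar C$ also hold for $j=k$ and $j=0$, respectively.

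- Active and queued columns contribute at most $m(H+\frac54E[\Lambda])=O(q^7)$.
- Holes with first label 0 contribute at most $\rho q^8=q^7$.
- Empty holes with both labels positive contribute $O(\rho k^2)=O(q^7)$, by Lemma 4.
- Each of the other $O(q^{12})$ holes has free height below $2\rho/k=2q^{-5}$, for a total of $O(q^7)$.
- Spare columns contribute at most $k(H'+\rho\cdot O(q^4))=O(q^7)$.

By Lemmas 5 and 6, the phase adds expected height at most $n/4+O(q^7)$. Its items have expected area $n/4$.

Now consider the whole sequence. In a phase which is not regular, each item adds at most 1 to the height. Phase 0 has constant length. By Chebyshev's inequality, phase $s\ge1$ fails to be regular with probability $O(q_s^{-13})$. So every phase contributes $O(q_s^7)$ to the expected waste. The last phase has $q_s^{13}=O(n)$, and the geometric sum is $O(n^{7/13})$. ∎

## 3 A Matching Lower Bound

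We show that an algorithm with small waste must leave many separate gaps in its packing. We then show that it cannot fill so many gaps accurately.

Fix an online algorithm. Its random bits, if any, are regarded as part of the past at every step. Let $n$ be large, and let $W$ be an integer with $\sqrt n\le W\le n^{2/3}$. In Lemmas 7 and 8 we assume that the expected waste after $t$ items is at most $W$ for every $t\le n$.

Let $Y_t$ be the height of the packing after step $t$. An item with bottom edge at height $y_0$ *crosses* the horizontal lines in $[y_0,y_0+h)$. Call an item *middle* if $1/3<w\le2/3$. We use a standard dual feasible function (see [7]): let $f(w)=0$ for $w\le1/3$, $f(w)=w$ for middle items, and $f(w)=1$ for $w>2/3$.

The *deficit* of line $y$ is $e_t(y)=1-\sum f(w)$, where the sum is over the items which cross it at time $t$. It is nonnegative, because an item wider than $2/3$ shares its lines only with items for which $f=0$. Let $V_t=\int_0^{Y_t}e_t(y)\,dy$. Since $E[f(w)]=1/2$, we have
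$$E[V_t]=E[Y_t]-t/4\le W.\tag{5}$$

A line is *single* or *double* if it is crossed by exactly one or two middle items. No line is crossed by three. A single line has deficit at least $1/3$, so the single lines at time $t$ have measure at most $3V_t$. The deficit of a single or double line changes only when a middle item is placed across it.

A *gap* of time $t$ is a bounded component of the set of lines in $[0,\infty)$ which are not double at time $t$. A later middle item which crosses a line of a gap lies entirely within that gap. A gap of time $t$ is *heavy* if its single lines at time $t$ have measure at least $1/100$. Let $R$ be the largest number of pairwise disjoint heavy gaps, which may come from different times $t\le n$.

**Lemma 7.** $E[R]=\Omega(n^2/W^2)$.

*Proof.* Let $\delta=100W/n$ and $\tau=300W$. Call a double line *tight* if its deficit is at most $\delta$. The middle items have expected total height $n/6$. By (5), the double lines at time $n$ have expected measure at least $n/12-3W/2$. Those which are not tight have measure at most $V_n/\delta$. Hence the tight lines have expected measure at least
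$$n/12-n/100-3W/2.\tag{6}$$

Divide the steps into $\lceil n/\tau\rceil$ windows of length at most $\tau$. Fix a window $(t_0,t_1]$, and put $Y=Y_{t_0}$. A line below $Y$ which becomes double during the window has deficit at least $1/3$ at time $t_0$. Such lines have expected measure at most $3W$.

For $t_0\le t\le t_1$, a *piece* is a component of the non-double lines in $[Y,\infty)$. Heavy pieces are defined like heavy gaps. Any two pieces are nested or disjoint. Let $r$ be the largest number of pairwise disjoint heavy pieces of the window.

Call a single line *inner* if its piece contains single lines of measure at least 2 on each side of it, and *outer* otherwise. The outer lines of a piece have measure at most 4. A step is a *split* if it makes an inner line double. Since items have height at most 1, a split leaves single lines of measure at least 1 on each side of the item. So it replaces a heavy piece by at least two heavy pieces. In the inclusion forest of the heavy pieces, each split thus gives a different node with at least two children. The leaves of this forest are disjoint, so the window has at most $r$ splits.

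The part of a new middle item in $[Y,\infty)$ lies in one piece, and the lines that it makes tight were single. There are three contributions to the measure of these lines.

- Pieces which are not heavy contribute at most $1/100$ per step.
- Inner lines contribute at most 1 per split.
- An outer line $y$ of a heavy piece becomes tight in step $t$ only if $w\in[e_{t-1}(y)-\delta,e_{t-1}(y)]$. This has conditional probability at most $\delta$. There are at most $r$ heavy pieces at any time. By Fubini's theorem, these lines contribute at most $4\delta E[r]$ per step in expectation.

Summing over the windows, the tight lines have expected measure at most
$$3W(n/\tau+1)+n/100+(1+4\delta\tau)\sum E[r].$$
Comparing with (6), we get $(1+4\delta\tau)\sum E[r]\ge n/25$ for large $n$. Since $1+4\delta\tau=O(W^2/n)$, it follows that $\sum E[r]=\Omega(n^2/W^2)$.

Among $r$ disjoint heavy pieces, at most one contains the line $Y$, and at most one is unbounded. The others are heavy gaps inside $[Y_{t_0},Y_{t_1})$. These ranges are disjoint for different windows. Hence $E[R]\ge\sum E[r]-2\lceil n/\tau\rceil=\Omega(n^2/W^2)$. ∎

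**Lemma 8.** $E[R]\le75\,(nW)^{3/5}$.

*Proof.* Let $a=(nW)^{3/5}/n$ and $\eta=W/(nW)^{3/5}$. For large $n$, we have $12\eta\le a$ and $3\eta<1/100$. The *residue* of an interval is the integral of the deficit over its single and double lines. We say that step $t$ *closes* a gap of time $t-1$ if it places a middle item of height at least $2a$ in the gap and leaves a residue of at most $\eta$ there.

Take $R$ disjoint heavy gaps. At most $V_n/\eta$ of them have residue above $\eta$ at time $n$. In expectation, at most $2an$ of them contain a middle item of height less than $2a$. Let $G$ be any of the others. Its single lines finally have measure at most $3\eta<1/100$. So $G$ received a middle item after the time at which it was a heavy gap. The last such item was placed in a current gap contained in $G$, and it closed that gap. Different choices of $G$ give different steps. Thus
$$E[R]\le W/\eta+2an+E[\text{number of closing steps}].\tag{7}$$

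Condition on the past before step $t$, and fix a gap. Let $S$ be its set of single lines, let $s$ be the measure of $S$, and let $z$ be a median of $e_{t-1}$ on $S$. Suppose that the item $(w,h)$ closes the gap and crosses the interval $J$ of lines. All lines in $S\setminus J$ and $J\setminus S$ are single afterwards, so their total measure is at most $3\eta$. Therefore
$$|h-s|\le3\eta\qquad\text{and}\qquad s\ge a.$$

Each of the sets $\{y\in S:e_{t-1}(y)\le z\}$ and $\{y\in S:e_{t-1}(y)\ge z\}$ meets $J$ in measure at least $s/2-3\eta\ge s/4$. The item fits on lines of the first set, so $w\le z$. It leaves deficit at least $z-w$ on the lines it crosses in the second set, so $(z-w)s/4\le\eta$.

Hence $(w,h)$ lies in a rectangle which is determined by the past and has area at most $6\eta\cdot4\eta/a$. At most $3V_{t-1}/a$ gaps have $s\ge a$. By (5), the expected number of closing steps is at most $72nW\eta^2/a^2$. The three terms in (7) are therefore at most $1$, $2$ and $72$ times $(nW)^{3/5}$. ∎

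**Theorem 3.** *There is a constant $c>0$ such that, for every online algorithm and every sufficiently large $n$, the expected waste after $t$ items is at least $cn^{7/13}$ for some $t\le n$. In particular, no online algorithm has expected waste $o(n^{7/13})$.*

*Proof.* Let $W$ be the least integer which is at least $\sqrt n$ and bounds the expected waste for all $t\le n$. If $W\le n^{2/3}$, Lemmas 7 and 8 give $n^2/W^2=O((nW)^{3/5})$, that is, $W^{13}=\Omega(n^7)$. So in every case $W=\Omega(n^{7/13})$. Since $\sqrt n=o(n^{7/13})$, the theorem follows. ∎

## 4 Packing Boxes into Bins

Fix $d\ge2$. Items are now boxes with independent uniform sides $x_1,\dots,x_d$. They are packed online, without rotation, into unit cubes. The waste is the number of bins minus the total volume, and hidden constants depend on $d$.

As in the offline algorithm of [12], we match $2^d$ complementary boxes in the corners of a bin. To do this online, we combine the recursive halving of [1] with a bias toward the less loaded half. Related online balancing rules appear in [6, 11].

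**Lemma 9.** *Divide $[0,1]^d$ into $m^d$ equal cubic cells, where $m=2^L$. Independent uniform points can be assigned online to cells so that every point is within $2/m$ of the centre of its cell in each coordinate. Moreover, after any fixed number $t$ of points, the loads $\ell_c$ satisfy $E\sum_c|\ell_c-t/m^d|=O(m^d)$.*

*Proof.* Form a binary tree by halving the cube in $L$ rounds, once along each coordinate per round. Its leaves are the cells. A node in round $l\in\{0,\dots,L-1\}$ halves an interval of length $2^{-l}$ and has the *bias* $b_l=2^{-3(L-l)/2}$.

Each point descends from the root. At a node, cut the interval into parts of relative lengths $(1+b_l)/2$ and $(1-b_l)/2$. The longer part is on the side of the child which has received fewer points, with a fixed rule for ties. Map each part linearly onto the corresponding half, and pass the moved point to that child. Given the past and the child, the moved point is uniform in the child. Its total movement in each coordinate is at most $\sum_lb_l2^{-l-1}<1.5/m$. This proves the first claim.

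Let $\Delta$ be the absolute difference between the counts of the two children of a node. The visits to this node are decided by its ancestors and do not depend on its own choices. At a visit with $\Delta>0$, the value decreases by one with probability $(1+b_l)/2$, and increases by one otherwise. So $\Delta-1$ is dominated by a reflected random walk with drift $-b_l$. This walk is at least $x$ with probability at most $(\frac{1-b_l}{1+b_l})^x$. Hence $E[\Delta]\le2/b_l$.

By the triangle inequality, $\sum_c|\ell_c-t/m^d|$ is at most the sum of $\Delta$ over all nodes. Round $l$ has fewer than $2^{d(l+1)}$ nodes. Since $d>3/2$, we have $\sum_l2^{d(l+1)}\cdot2/b_l=O(m^d)$. ∎

**Theorem 4.** *For every $d\ge2$, there is an online algorithm with expected waste $O(n^{d/(d+1)})$. Every online algorithm has expected waste $\Omega(n^{d/(d+1)})$ after $t$ boxes for some $t\le n$.*

*Proof.* For the upper bound, use phases of $m^{d+1}$ boxes for $m=2,4,8,\dots$. Let $\tilde x_i=x_i+1/m$ modulo 1. The *type* of a box is the set of coordinates with $\tilde x_i>1/2$. Its *point* has the coordinates $2\min(\tilde x_i,1-\tilde x_i)$. The point is uniform and independent of the type. Apply Lemma 9 separately to each type.

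Each cell has its own bins. If its centre is $c$, these bins are cut at $c_i/2$ in each coordinate $i$. This gives one compartment for each type, with side $1-c_i/2$ in the coordinates of the type and $c_i/2$ in the others. The $r$th box of a type assigned to the cell goes to its compartment in the $r$th bin. By Lemma 9, $\tilde x_i$ exceeds the side of the compartment by at most $1/m$. So the box fits unless some $x_i\ge1-1/m$, in which case we give it a bin of its own.

Consider $t\le m^{d+1}$ boxes of a phase. A cell uses at most as many bins as its largest load over the types. The most frequent type has expected count $t/2^d+O(\sqrt t)$. By Lemma 9, the expected number of bins is at most
$$t/2^d+O(\sqrt t+m^d+t/m)=t/2^d+O(m^d).$$
The expected volume is $t/2^d$. Summing over the phases proves the upper bound.

For the lower bound, let $W$ be the largest expected waste over $t\le n$. The first box shows that $W\ge1/2$. Choose a constant $a>0$ such that a box has volume below $a$ with probability at most $2^{-d-2}$, and put $\eta=2^{d+2}W/n$.

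In expectation, at least $2^{-d}n$ bins are used. At most $2^{-d-2}n$ of them end with free volume above $\eta$, and at most $2^{-d-2}n$ have a last box of volume below $a$. Hence, in expectation, at least $2^{-d-1}n$ steps *close* a bin, meaning that they place a box of volume at least $a$ and leave free volume at most $\eta$.

Fix a partially packed bin. Suppose that either of two placed boxes $B$ and $B'$, with sides $x$ and $x'$, would close it. Then $B\setminus B'$ lies in the space left free by $B'$. So for each $i$,
$$\mathrm{vol}(B)\,(1-x'_i/x_i)\le\mathrm{vol}(B\setminus B')\le\eta .$$
Together with the symmetric inequality, this gives $|x_i-x'_i|\le\eta/a$. A random box can therefore close this bin with probability at most $(\eta/a)^d$.

Only bins with free volume at least $a$ can be closed. Counting one new bin, their expected number before any step is at most $1+W/a$. Hence $2^{-d-1}\le(1+W/a)(\eta/a)^d$, which gives $W^{d+1}=\Omega(n^d)$. ∎

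## 5 Discussion

CHM shows that optimal average-case performance in strip packing is compatible with the best competitive ratio of shelf algorithms. It is natural to ask whether the ratio can be lowered, for example by replacing Match with the Refined Harmonic Match of [10]. Our proof of Theorem 1 adds up a single weight function over all phases. The refined algorithms use different weights depending on their final packing, so a further argument is needed.

Our bounds are asymptotic. The constants were chosen to keep the proofs short, and we make no claim about sequences of practical length. The analysis also uses the symmetry between the widths $w$ and $1-w$, as well as the supply of very thin items. The optimal exponent for other distributions, and for packings which allow rotation, is left for future work.
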